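# The colored $\mathfrak{sl}(N)$ homology of the trefoil without computing a differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the integral colored $\mathfrak{sl}(N)$ homology of the trefoil and of the Hopf link is the cohomology of a space of $\mathrm{SU}(N)$ representations. We give a short proof, for all $N$ and all labels. Earlier proofs for the trefoil construct an explicit reduced complex for a two-strand braid. We replace that construction by a depth argument, which shows that the equivariant homology of the trefoil is the quotient of that of the Hopf link obtained by identifying the variables of the two components.

## 1. Introduction

Let $\mathcal L$ be an oriented link with components labeled by integers in $[0,N]$, and let $\mathrm{KR}_N(\mathcal L)$ be its colored $\mathfrak{sl}(N)$ homology over $\mathbb Z$. Let $\mathscr R_N(\mathcal L)$ be the space of homomorphisms $\pi_1(\mathbb R^3\setminus\mathcal L)\to \mathrm{SU}(N)$ that send each meridian of a component labeled $a$ to a conjugate of $e^{a\pi i/N}\mathrm{diag}(-\mathrm{Id}_a,\mathrm{Id}_{N-a})$.

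**Theorem 1 (Wang [W1]).** *Let $0\le a,b\le N$. Let $\mathcal L$ be the right-handed trefoil labeled $a$, or the positive Hopf link labeled $a,b$. Then*
$$\mathrm{KR}_N(\mathcal L)\cong H^*(\mathscr R_N(\mathcal L);\mathbb Z)$$
*as abelian groups.*

### Previous proofs

The difficult case is the trefoil. The proof in [W1] establishes an integral foam version of the Hogancamp–Rose–Wedrich complex for the full twist [HRW], whose form goes back to Beliakova and Habiro [BH]. This requires shifted Rickard complexes, explicit differentials in Schur bases, a change of basis in an exterior algebra, and proofs that several morphisms are indivisible over $\mathbb Z$. Homological perturbation then gives the trefoil complex.

Wang later constructed minimal complexes for all two-strand braids [W2] and used them to compute the homology of all $T(2,2m+1)$ [W3]. Those results are more general, and they also rest on explicit differentials. I know of no other proof of Theorem 1.

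### What is new

The new contribution is the proof for the trefoil, in §§4–6. It has three steps.

1. Resolve one crossing. The complex of each resulting diagram is homotopy equivalent to a direct sum of Hopf link complexes.
2. Each row of the resulting spectral sequence is a free complex of some length $r$, with homology supported in codimension at least $r$. It is therefore a resolution, and its Euler characteristic identifies the module it resolves.
3. The homology of the unknot lies in one homological degree. This lets us lift the answer from homology to chain complexes.

We never need the formula for any differential, including that of a single crossing. The argument replaces §§3.1 and 3.3–3.5 of [W1]. It also gives the bigraded, equivariant and reduced forms of the theorem. It does not give the tangle complexes of [HRW, W2].

Several ingredients are borrowed. The Hopf link argument in §3 is essentially Wang's, and we prove it in full. The final appeal to Gugenheim–May also follows [W1]. Step 1 is the annular evaluation of Queffelec and Rose [QR2], carried out in the presence of a full twist. Step 2 uses the acyclicity lemma of Peskine and Szpiro [PS], whose short proof we include.

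## 2. Standard background

Variables have $q$-degree $2$. The symbols $h$ and $q$ denote shifts of homological and internal degree, and differentials raise homological degree. We use balanced quantum integers $[n]=(q^n-q^{-n})/(q-q^{-1})$, and set ${n\brack k}=0$ unless $0\le k\le n$.

For alphabets $A,B,\dots$, let $\mathrm{Sym}(A|B|\cdots)$ be the ring of integer polynomials symmetric in each alphabet separately. Put $P_A(t)=\prod_{\alpha\in A}(t-\alpha)$, and write $e_i(A)$ for the elementary symmetric polynomials. Fix $X=\{X_1,\dots,X_N\}$ and set
$$R=\mathrm{Sym}(X),\qquad R_x=\mathrm{Sym}(A\,|\,X\setminus A)\quad (A\subseteq X,\ |A|=x).$$
The graded rank of a free $R$-module is denoted by $\operatorname{rk}$.

A *diagram* is a labeled oriented web, possibly with crossings. Edges continue through crossings. Edges labeled $0$ are erased, and a web with a label outside $[0,N]$ is zero. The foam construction [QR1, RWa, ETW] assigns to each diagram a bounded complex of webs and foams, compatibly with gluing. A closed diagram $D$ gives a bounded complex $C(D)$ of finitely generated graded free $R$-modules. Its homology $H(D)$ is the equivariant homology, and
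$$\mathrm{KR}_N(D)=H(C(D)\otimes_R\mathbb Z).$$

We read diagrams upward. Thus $D'D$ is $D'$ on top of $D$, and $\otimes$ places diagrams side by side. Write $m_{x,y}:(x,y)\to(x+y)$ for a merge and $\delta_{x,y}:(x+y)\to(x,y)$ for a split. The two rungs labeled $s$ are
$$\begin{aligned}
E^{(s)}1_{x,y}&=(m_{x,s}\otimes1_{y-s})(1_x\otimes\delta_{s,y-s}):\ (x,y)\to(x+s,y-s),\\
F^{(s)}1_{x,y}&=(1_{x-s}\otimes m_{s,y})(\delta_{x-s,s}\otimes1_y):\ (x,y)\to(x-s,y+s).
\end{aligned}$$
The positive crossing $\tau=\tau_{x,y}:(x,y)\to(y,x)$ is a complex with terms
$$h^kq^{-xy-k}W_k,\qquad W_k=F^{(x-k)}E^{(y-k)}1_{x,y},\qquad \max(0,x+y-N)\le k\le\min(x,y).\tag{1}$$
This is $q^{-xy}$ times the crossing of [W1]. We return to the normalization of [W1] in §7.

We use the following foundational facts, which hold equivariantly over $\mathbb Z$.

**(A) Dots** ([RWa]; [RWe, Proposition 5.7]). A point on an edge labeled $x$ gives an action of $R_x$ by chain maps. We call $A$ the alphabet of that point. These actions commute. At a vertex, the polynomial $P$ of the thick edge is the product of those of the two thin edges. Foams commute with the actions at boundary points. On the complex of a crossing, the actions at the two ends of a strand are homotopic.

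The last statement is *dot sliding*. Its proof in [RWe] uses the integral foam relations of [QR1], which hold equivariantly by [ETW, §2.4].

**(B) Planar relations** ([RWa, §3]; see also [QR1] and [ETW, §2]). A circle labeled $x$ has state space $q^{-x(N-x)}R_x$, with dots acting by multiplication. Merges and splits are associative up to isomorphism. If $A,B$ are the alphabets on the sides of a digon, then
$$m_{x,y}\delta_{x,y}\cong q^{-xy}\,\mathrm{Sym}(A|B)\otimes_{\mathrm{Sym}(A\sqcup B)}1_{x+y},$$
compatibly with dots. For $x\ge y$ there is the square relation
$$E^{(s)}F^{(s)}1_{x,y}\cong\bigoplus_{j=0}^s{x-y\brack s-j}F^{(j)}E^{(j)}1_{x,y}.\tag{2}$$
The graded module $\mathrm{Hom}^*(U,U')$ of foams is, up to a $q$-shift depending only on the boundary, the state space of the closed web $\overline U\cup U'$.

**(C) Moves** ([Wu], [QR1], [ETW, Theorem 3.5]). The following moves induce homotopy equivalences.

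- *Fork slide:* a vertex passes over or under a strand.
- *Fork twist:* $m_{y,x}\tau_{x,y}\simeq m_{x,y}$ and $\tau_{x,y}\delta_{x,y}\simeq\delta_{y,x}$.
- *Reidemeister I:* a strand labeled $k$ with a positive kink is equivalent to $h^kq^{-k(N+1)}1_k$.

By dot sliding, each edge of a closed diagram has a well-defined action on homology. The moves in (C) preserve these actions, since each dot can be placed outside the disc in which the move occurs.

For $D:(x,y)\to(x,y)$, we write $C(D)$ and $H(D)$ for the complex and homology of its braid closure. From now on, $A$ and $B$ are the alphabets of the arcs closing the left and right strands. Thus $C(D)$ is a complex of graded modules over
$$S=R_x\otimes_RR_y.$$
Let $\mathcal D(S)$ be the derived category of graded $S$-modules.

## 3. The Hopf link

Partition $X$ into alphabets $L,Y,Z,V$ of sizes $l,\ x-l,\ y-l,\ N-x-y+l$. Define the $S$-algebra
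$$\Theta_l(x,y)=\mathrm{Sym}(L|Y|Z|V),\qquad P_A=P_LP_Y,\quad P_B=P_LP_Z.$$
It is zero by convention if one of the four sizes is negative. Let $d_l$ be the sum of the six pairwise products of the sizes, and put
$$\mathcal H_l(x,y)=q^{-xy-l(N+2)-d_l}\,\Theta_l(x,y).$$
When nonzero, this is a free $R$-module with
$$\operatorname{rk}\mathcal H_l(x,y)=q^{-xy-l(N+2)}\frac{[N]!}{[l]!\,[x-l]!\,[y-l]!\,[N-x-y+l]!}.\tag{3}$$

**Lemma 2.** *For $W_k$ as in (1), there is an isomorphism of $S$-modules*
$$H(\tau W_k)\cong h^kq^{-k(N+1)-d_k}\,\Theta_k(x,y).$$

*Proof.* Put $u=x-k$ and $v=y-k$, so that
$$W_k=(1_y\otimes m_{u,k})(\delta_{y,u}m_{x,v}\otimes1_k)(1_x\otimes\delta_{v,k}).$$
Call the alphabets of the edges labeled $k,u,v$ respectively $L,Y,Z$. By (A), we have $P_A=P_LP_Y$ and $P_B=P_LP_Z$ on $H(\tau W_k)$.

Carry the bottom split around the closure to the top. Then slide it and $m_{u,k}$ through the crossing. We obtain the closure of
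$$(m_{u,k}\otimes1_v\otimes1_k)\ \tau_2\tau_3\tau_1\tau_2\ \Big(\big((\delta_{v,k}\otimes1_u)\,\delta_{y,u}\,m_{x,v}\big)\otimes1_k\Big).$$
Here $\tau_i$ crosses positions $i$ and $i+1$, and the middle braid goes from $(v,k,u,k)$ to $(u,k,v,k)$.

The fourth position takes part only in $\tau_3$. In the closure this crossing is therefore a kink labeled $k$. Removing it contributes $h^kq^{-k(N+1)}$. One fork slide and two fork twists remove the other crossings:
$$\tau_2\tau_1\tau_2(\delta_{v,k}\otimes1_u)\delta_{y,u}
\simeq(1_u\otimes\tau_{v,k}\delta_{v,k})\,\tau_{y,u}\delta_{y,u}
\simeq(1_u\otimes\delta_{k,v})\delta_{u,y}.$$
By associativity, the last web is $(\delta_{u,k}\otimes1_v)\delta_{x,v}$. The closed web is now a circle labeled $u+k+v$ with two nested digons. By (B), its state space is $q^{-d_k}\mathrm{Sym}(L|Y|Z|V)$, with the dots of $L,Y,Z$ acting by multiplication. ∎

**Proposition 3.** *In $\mathcal D(S)$,*
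$$C(\tau^21_{x,y})\cong\bigoplus_l h^{2l}\mathcal H_l(x,y).$$

*Proof.* Expand the lower crossing by (1). The terms with index at least $k$ form a subcomplex $C_{\ge k}$. By Lemma 2, the quotient $C_{\ge k}/C_{\ge k+1}$ has homology only in degree $2k$, and so is isomorphic to $h^{2k}\mathcal H_k(x,y)$ in $\mathcal D(S)$.

By descending induction, $C_{\ge k+1}\cong\bigoplus_{l>k}h^{2l}\mathcal H_l$. The connecting morphism then lies in
$$\bigoplus_{l>k}\mathrm{Ext}_S^{\,2k-2l+1}(\mathcal H_k,\mathcal H_l).$$
These are Ext groups of negative degree, so they vanish. Hence the filtration splits. ∎

## 4. Resolving one crossing of the trefoil

Let $T=R\otimes\mathrm{Sym}(A\sqcup B)$, the polynomial ring over $R$ on the coefficients of $P_AP_B$. It maps to $S$, and it depends only on $x+y$. By the vertex relation in (A), its actions just above and just below a rung agree.

**Lemma 4.** *Let $N\ge x\ge y\ge0$ and $s\ge0$. The homology of the closure of $\tau^2F^{(s)}E^{(s)}1_{x,y}$ vanishes in odd degrees. In degree $2l$ it is, as a $T$-module, a finite direct sum of $q$-shifts of modules $\mathcal H_l(x+i,y-i)$ with $i\ge0$. In particular it is free over $R$. Its rank is*
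$$\operatorname{rk}H^{2l}(\tau^2F^{(s)}E^{(s)}1_{x,y})=q^{s(x-l)}{y-l\brack s}\operatorname{rk}\mathcal H_l(x,y).\tag{4}$$

*Proof.* We first recall why the full twist commutes with rungs. One fork slide and one fork twist turn each of $\tau E^{(s)}1_{x,y}$ and $F^{(s)}\tau1_{x,y}$ into
$$(1_{y-s}\otimes m_{x,s})(\tau_{x,y-s}\otimes1_s)(1_x\otimes\delta_{y-s,s}).$$
So $\tau E^{(s)}\simeq F^{(s)}\tau$, for any labels. Reversing the order of the tensor factors gives $\tau F^{(s)}\simeq E^{(s)}\tau$. Hence $\tau^2F^{(s)}\simeq F^{(s)}\tau^2$.

Now induct on $y$. The case $s=0$ is Proposition 3. If $s>\min(y,N-x)$, the web is zero. So is the right side of (4), because $\mathcal H_l(x,y)\neq0$ forces $y-l\le\min(y,N-x)$.

In the remaining cases, move $F^{(s)}$ up through the full twist and around the closure, and apply (2). This gives isomorphisms of $T$-modules
$$\begin{aligned}
H(\tau^2F^{(s)}E^{(s)}1_{x,y})&\cong H(\tau^2E^{(s)}F^{(s)}1_{x+s,y-s})\\
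&\cong\bigoplus_{j=0}^s{x-y+2s\brack s-j}H(\tau^2F^{(j)}E^{(j)}1_{x+s,y-s}).
\end{aligned}$$
The inductive hypothesis applies to every summand, which proves everything except (4).

Put $u=x-l$ and $v=y-l$. If $s>v$ or $\mathcal H_l(x,y)=0$, then $\mathcal H_l(x+s,y-s)=0$ and both sides of (4) vanish. Otherwise, by induction, the left side of (4) is $\operatorname{rk}\mathcal H_l(x+s,y-s)$ times
$$\sum_j q^{j(u+s)}{u-v+2s\brack s-j}{v-s\brack j}=q^{s(v-s)}{u+s\brack s},$$
where the equality is the $q$-Vandermonde identity. By (3),
$${u+s\brack s}\operatorname{rk}\mathcal H_l(x+s,y-s)=q^{s(u-v+s)}{v\brack s}\operatorname{rk}\mathcal H_l(x,y).$$
Together these give (4). ∎

## 5. The equivariant homology of the trefoil

In this section and the next, $x=y=a$. Write $\Theta_l=\Theta_l(a,a)$ and $\mathcal H_l=\mathcal H_l(a,a)$. The index $l$ runs over $\max(0,2a-N)\le l\le a$, and we put $r=a-l$.

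Set $U_s=F^{(s)}E^{(s)}1_{a,a}$. Shift the crossing so that it ends in degree zero:
$$\sigma=h^{-a}q^{a^2+a}\tau=\big(\cdots\to q^2U_2\to qU_1\to U_0=1_{a,a}\big).$$
Up to a shift, $C(\tau^2\sigma)$ is the complex of the trefoil. The inclusion $\iota:1_{a,a}\to\sigma$ of the last term induces a chain map
$$\iota_*:C(\tau^2)\to C(\tau^2\sigma).$$

Let $I\subset S$ be the ideal generated by $e_i(A)-e_i(B)$ for $1\le i\le a$. In $\Theta_l$ we have $P_A-P_B=P_L(P_Y-P_Z)$. A monic polynomial is a non-zero-divisor over any ring, so
$$I\Theta_l=\big(e_i(Y)-e_i(Z):1\le i\le r\big).\tag{5}$$
The ring $\Theta_l$ is a polynomial ring on the elementary symmetric functions of its four alphabets. The $r$ generators in (5) therefore form a regular sequence, and
$$M_l:=\Theta_l/I\Theta_l\cong\mathrm{Sym}(L|Y|V),\qquad P_X=P_LP_Y^2P_V.\tag{6}$$
In particular $M_l$ is free as an abelian group. Its Hilbert series is $\prod_{i=1}^r(1-q^{2i})$ times that of $\Theta_l$.

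**Proposition 5.** *The map $\iota_*$ induces an isomorphism*
$$H(\tau^2)/I\,H(\tau^2)\ \cong\ H(\tau^2\sigma).$$

*Proof.* View $C(\tau^2\sigma)$ as a double complex with columns $q^sC(\tau^2U_s)$, and take the homology of the columns first. By Lemma 4, the only nonzero rows are those of degree $2l$ with $l$ in the range above. Row $2l$ is a complex of $S$-modules
$$G=(0\to G_r\to\cdots\to G_1\to G_0\to0),\qquad G_s=q^sH^{2l}(\tau^2U_s).$$
Here $G_0=\mathcal H_l$, each $G_s$ is free over $R$, and
$$\operatorname{rk}G_s=q^{s(r+1)}{r\brack s}\operatorname{rk}G_0.\tag{7}$$
We will show that $G$ is a resolution of $\mathcal H_l/I\mathcal H_l$. The second page of the spectral sequence is then concentrated in the column $s=0$. Since $\iota_*$ is the inclusion of that column, the proposition follows.

**Step 1: $I$ annihilates the homology of $G$.**

Let $B'$ be the alphabet at the top right end of $\sigma$. By dot sliding, $e_i(A)-e_i(B')$ is null-homotopic on $\sigma$. The complex $G$ is obtained from $\sigma$ by applying the additive functor $U\mapsto H^{2l}(\tau^2U)$ termwise. So $e_i(A)-e_i(B')$ is null-homotopic on $G$. On each $G_s$ we have $e_i(B')=e_i(B)$, by dot sliding through $\tau^2$.

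**Step 2: every prime $\mathfrak p\subset R$ in the support of $H(G)$ has height at least $r$.**

Define an $R$-algebra map $\phi:T\to\mathbb Z[X]$ by
$$P_AP_B\longmapsto\prod_{i\le l}(t-X_i)^2\prod_{l<i\le l+2r}(t-X_i).$$
In each ring $\Theta_l(a+i,a-i)$ we have $P_AP_B=P_L^2P_{Y\sqcup Z}$, with $|L|=l$ and $|Y\sqcup Z|=2r$. So $\ker\phi$ annihilates each of these rings. By Lemma 4, it annihilates $G$.

Since $S$ is finite over $R$, some prime of $S$ over $\mathfrak p$ contains the annihilator of $H(G)$. By Step 1, we obtain a homomorphism $\psi:S\to\Bbbk$ to an algebraically closed field that kills $I$ and the image of $\ker\phi$, and satisfies $R\cap\ker\psi=\mathfrak p$.

The ring $\mathbb Z[X]$ is integral over $\phi(T)$. So the induced map $\phi(T)\to\Bbbk$ extends to a homomorphism $\psi':\mathbb Z[X]\to\Bbbk$. With $\xi_i=\psi'(X_i)$, we get
$$\psi(P_A)^2=\psi(P_AP_B)=\prod_{i\le l}(t-\xi_i)^2\prod_{l<i\le l+2r}(t-\xi_i).$$
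Every root of the left side has even multiplicity. Hence $\xi_{l+1},\dots,\xi_{l+2r}$ can be grouped into $r$ equal pairs.

Thus the prime $\ker\psi'$ contains $r$ differences $X_i-X_j$ on disjoint pairs of variables, and it has height at least $r$. In an integral extension, a strict chain of primes contracts to a strict chain. So $\mathfrak p=R\cap\ker\psi'$ also has height at least $r$.

**Step 3: $H_s(G)=0$ for $s>0$.**

This is the acyclicity lemma. Suppose that $s>0$ is maximal with $H_s(G)\ne0$, and localize at a minimal prime $\mathfrak p$ of the support of $H_s(G)$. By Step 2, $R_{\mathfrak p}$ is a regular local ring of dimension at least $r$.

By maximality of $s$, the module $\operatorname{coker}(G_{s+1}\to G_s)_{\mathfrak p}$ has a free resolution of length at most $r-s$. By the Auslander–Buchsbaum formula, its depth is at least $s>0$. But it contains the nonzero finite-length module $H_s(G)_{\mathfrak p}$, so its depth is zero. This is a contradiction.

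**Step 4: $H_0(G)=\mathcal H_l/I\mathcal H_l$.**

Step 1 gives a surjection $\mathcal H_l/I\mathcal H_l\to H_0(G)$. By Step 3, (7) and the $q$-binomial theorem, the Hilbert series of $H_0(G)$, counting ranks over $\mathbb Z$, is that of $\mathcal H_l$ times
$$\sum_{s=0}^r(-1)^sq^{s(r+1)}{r\brack s}=\prod_{i=1}^r(1-q^{2i}).$$
By (6), this is also the Hilbert series of $\mathcal H_l/I\mathcal H_l$. In each degree we therefore have a surjection from a finitely generated free abelian group onto a group of the same rank. Such a map is an isomorphism. ∎

## 6. From homology to the chain complex

To specialize from $R$ to $\mathbb Z$, we need to know the complex up to quasi-isomorphism.

**Proposition 6.** *In $\mathcal D(S)$,*
$$C(\tau^2\sigma)\cong\bigoplus_l h^{2l}\,\mathcal H_l/I\mathcal H_l.$$

*Proof.* Consider the complex of $S$-modules $\mathcal E=\mathrm{Hom}^*(1_{a,a},\sigma)$, which lies in degrees $\le0$. By (B), it is a $q$-shift of $h^{-a}$ times the complex of an unknot with one positive kink. By Reidemeister I, its homology lies in degree $0$. By dot sliding, $I$ annihilates this homology.

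Let $\mathrm{Kos}$ be the Koszul complex over $S$ on the elements $e_i(A)-e_i(B)$, placed in degrees $\le 0$. Its terms are free, and $\mathcal E$ is exact in negative degrees. So the map $S/I\to H^0(\mathcal E)$ with $1\mapsto[\iota]$ lifts to a chain map $\mathrm{Kos}\to\mathcal E$ with $1\mapsto\iota$.

A foam $1_{a,a}\to U_s$ induces a chain map $C(\tau^2)\to C(\tau^2U_s)$, and this pairing is $S$-bilinear. We obtain a chain map
$$\mu:\ C(\tau^2)\otimes_S\mathrm{Kos}\longrightarrow C(\tau^2)\otimes_S\mathcal E\longrightarrow C(\tau^2\sigma)$$
whose restriction to $C(\tau^2)\otimes1$ is $\iota_*$.

Let $Q_l$ be the Koszul complex of $\mathcal H_l$ on the regular sequence $e_i(Y)-e_i(Z)$, $1\le i\le r$. It resolves $\mathcal H_l/I\mathcal H_l$. By (5), each $e_i(Y)-e_i(Z)$ is a homogeneous $\Theta_l$-linear combination of the $e_j(A)-e_j(B)$. The exterior powers of the matrix of coefficients give a chain map
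$$Q_l\to\mathcal H_l\otimes_S\mathrm{Kos}$$
that is the identity in degree $0$.

Tensoring with $\mathrm{Kos}$ preserves quasi-isomorphisms. Using Proposition 3, we can therefore form the following composite in $\mathcal D(S)$:
$$\bigoplus_lh^{2l}Q_l\longrightarrow\bigoplus_lh^{2l}\mathcal H_l\otimes_S\mathrm{Kos}\ \cong\ C(\tau^2)\otimes_S\mathrm{Kos}\xrightarrow{\ \mu\ }C(\tau^2\sigma).$$
Its restriction to the subcomplex $\bigoplus_lh^{2l}\mathcal H_l\cong C(\tau^2)$ is $\iota_*$. So on homology it induces the isomorphism of Proposition 5. It is therefore an isomorphism in $\mathcal D(S)$. ∎

## 7. Proof of Theorem 1

### The link complexes

We restore the gradings of [W1], with the Seifert framing on each component. The Hopf link complex is then $q^{2ab}C(\tau^21_{a,b})$. The trefoil complex is $h^{-2a}q^{a(3N-a+2)}C(\tau^2\sigma)$. When $x=y=a$ we have $d_l=(a+r)(N-a-r)+a^2-l^2$. So Propositions 3 and 6 give the following isomorphisms in $\mathcal D(S)$:
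$$C(\text{Hopf link})\cong\bigoplus_{l=\max(0,a+b-N)}^{\min(a,b)}h^{2l}q^{ab-l(N+2)-d_l}\,\Theta_l(a,b),\tag{8}$$
$$C(\text{trefoil})\cong\bigoplus_{r=0}^{\min(a,N-a)}h^{-2r}q^{a(N-a)+2r(r+1)}\,M_{a-r}.\tag{9}$$

### The representation spaces

Each link group is generated by two meridians $\alpha,\beta$. The relation is $\alpha\beta=\beta\alpha$ for the Hopf link and $\alpha\beta\alpha=\beta\alpha\beta$ for the trefoil, where we put $b=a$.

Divide the images of the meridians by $e^{a\pi i/N}$ and $e^{b\pi i/N}$. This does not affect the relation. It identifies $\mathscr R_N(\mathcal L)$ with the space of pairs of unitary involutions that satisfy the relation and have $(-1)$-eigenspaces of dimensions $a$ and $b$. Such a pair is a unitary representation of $(\mathbb Z/2)^2$ or of $\mathfrak S_3$, respectively.

It follows that $\mathscr R_N(\mathcal L)$ is a finite disjoint union of compact orbits $\mathrm U(N)/K_l$, one for each isomorphism class of such representations. Schur's lemma gives the stabilizers.

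*Hopf link.* The four joint eigenspaces have dimensions $l,\ a-l,\ b-l,\ N-a-b+l$. The stabilizer $K_l$ is the product of their unitary groups. Hence $H^*(BK_l)=\Theta_l(a,b)$ as an algebra over $H^*(B\mathrm U(N))=R$.

*Trefoil.* The representation is
$$\mathrm{sign}^{\oplus l}\oplus\mathrm{standard}^{\oplus r}\oplus\mathrm{trivial}^{\oplus(N-l-2r)},\qquad l+r=a.$$
So $K_l=\mathrm U(l)\times\mathrm U(r)\times\mathrm U(N-l-2r)$, where the middle factor acts diagonally on two copies of $\mathbb C^r$. By the Whitney formula, the map $R\to H^*(BK_l)$ is given by $P_X\mapsto P_LP_Y^2P_V$. Hence $H^*(BK_l)=M_l$, by (6).

### The comparison

In both cases, (8) and (9) say that $C(\mathcal L)$ is quasi-isomorphic over $R$ to a direct sum of shifts of the modules $H^*(BK_l)$, one for each orbit. Since $C(\mathcal L)$ is a bounded complex of free $R$-modules,
$$\mathrm{KR}_N(\mathcal L)=H\big(C(\mathcal L)\otimes_R^{\mathbf L}\mathbb Z\big)\cong\bigoplus_l\mathrm{Tor}^R_*\big(H^*(BK_l),\mathbb Z\big).\tag{10}$$

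We finish, as in [W1], with a special case of a classical theorem.

> **Gugenheim–May** [GM, Theorem A]. Let $K\subseteq\Gamma$ be compact Lie groups, each isomorphic to a product of unitary groups. Then $H^*(\Gamma/K;\mathbb Z)\cong\mathrm{Tor}_*^{H^*(B\Gamma)}(H^*(BK),\mathbb Z)$ as abelian groups.

With $\Gamma=\mathrm U(N)$, the right side of (10) becomes
$$\bigoplus_lH^*(\mathrm U(N)/K_l;\mathbb Z)=H^*(\mathscr R_N(\mathcal L);\mathbb Z).$$
This proves Theorem 1. ∎

## 8. Refinements

The following refinements from [W1] also follow from (8) and (9).

**Bigradings.** The isomorphism (10) is bigraded once we insert the shifts in (8) and (9) and place $\mathrm{Tor}_i$ in homological degree $-i$. The $q$-exponent in (8) is smaller by $2l$ than the one printed in the 2022 arXiv text of [W1]. As a check, for $N=a=b=1$ the Hopf diagram has a single resolution, in degree $h^2q^{-2}$, in agreement with (8).

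**Equivariant homology.** We have $H^*_{\mathrm U(N)}(\mathrm U(N)/K_l)=H^*(BK_l)$. Taking homology in (8) and (9) therefore gives $H(\mathcal L)\cong H^*_{\mathrm U(N)}(\mathscr R_N(\mathcal L))$ as $R$-modules.

**Reduced homology.** Put the basepoint on the arc with alphabet $A$. Let $J=\mathrm U(a)\times\mathrm U(N-a)$, so that $R_a=H^*(BJ)$ and $R_a\otimes_R\mathbb Z=H^*(\mathrm{Gr}(a,N))$. Up to a shift, the reduced complex is the image of the top class of the Grassmannian acting on $C(\mathcal L)\otimes_R\mathbb Z$.

The ring $R_a$ is regular, and it is finite and free over $R$. The chain groups of $C(\mathcal L)$ are free over $R$, so they are maximal Cohen–Macaulay, and hence projective, over $R_a$. Multiplication by the top class therefore identifies $C(\mathcal L)\otimes_{R_a}\mathbb Z$ with the reduced complex, up to a shift. By (8), (9) and Gugenheim–May, the reduced homology is
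$$\bigoplus_l\mathrm{Tor}_*^{R_a}(H^*(BK_l),\mathbb Z)\cong H^*\Big(\bigsqcup_lJ/K_l\Big).$$
The space $\bigsqcup_l J/K_l$ is the space of representations with a fixed value on the marked meridian.

**Module structure.** Since (8) and (9) hold over $S$, the isomorphism (10) is linear over $H^*(\mathrm{Gr}(a,N))$. To match this action with the topological one on $H^*(\mathscr R_N(\mathcal L))$, one also needs the Gugenheim–May isomorphism to be $H^*(BK_l)$-linear. That purely topological statement is treated in [W1, §4.3]. We do not reprove it, and nothing above depends on it.
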